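\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Determinantal powers]{On the determinantal powers\\ of a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a form of degree $d$ in $r+1$ variables over a field, and let
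$U \subset \bbP^r$ be the complement of the hypersurface $f = 0$.
We determine, with finitely many exceptions, the integers $s$ such that
$f^s$ is the determinant of a matrix of linear forms: they are the
multiples of the order of $d(1 - [\cO(-1)])$ in $K_0(U)$.
For the generic form this order is
$\prod_{\ell \mid d} \ell^{\lfloor (r-1)/(\ell-1) \rfloor}$, the product
being taken over primes. Over an algebraically closed field of positive
characteristic prime to $d$, the same integers are, again with finitely
many exceptions, the ranks of the Ulrich sheaves on any integral
hypersurface. We also show that in positive characteristic the rational
Grothendieck group of such a hypersurface is spanned by Ulrich sheaves and
twists of the structure sheaf.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $r, d \geqslant 2$, a field $k$, and a non-zero form
$f \in k[x_0, \dots, x_r]$ of degree $d$. Call a matrix \emph{linear} if its
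entries are linear forms, and call a form \emph{determinantal} if it is the
determinant of a linear matrix. For a form of degree $n$ in which $x_0^n$ has
coefficient $1$, this means being the characteristic polynomial
\[ \det(x_0 I + x_1 A_1 + \dots + x_r A_r) \]
of an $r$-tuple of $n \times n$ matrices.

Few forms are determinantal. Dickson~\cite{dickson} showed that a general
complex form is determinantal only if $r = 2$, or $r = 3$ and
$d \leqslant 3$. Reichstein and Vistoli~\cite{rv} proved that for
$r \geqslant 3$ the determinantal hypersurfaces of degree $d$ make up a family
of dimension $(r-1)d^2 + 1$. On the other hand, by a theorem of Backelin and
Herzog~\cite{bh}, every form has a determinantal power. This leads to the
following version of Dickson's problem.

\begin{question} \label{q1}
For which $s \geqslant 1$ is $f^s$ determinantal?
\end{question}

The question has a geometric companion. Let
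$i \colon X \hookrightarrow \bbP^r$ be the hypersurface $f = 0$, and let
$U := \bbP^r \setminus X$. A linear matrix $A$ with $\det A = f^s$ gives an
exact sequence
\begin{equation} \label{e.resolution}
0 \longrightarrow \cO_{\bbP^r}(-1)^{ds} \xrightarrow{\; A \;}
\cO_{\bbP^r}^{ds} \longrightarrow E \longrightarrow 0 ,
\end{equation}
where $E$ is annihilated by $f^s$. Suppose $f$ is irreducible. If $E$ is
annihilated by $f$ itself, then it is called an \emph{Ulrich sheaf} of rank
$s$ on $X$; see~\cite{es}. When $X$ is smooth, Ulrich sheaves are vector
bundles.

\begin{question} \label{q2}
Which integers are ranks of Ulrich sheaves on $X$?
\end{question}

Both sets of integers are closed under addition, and both are subject to the
same obstruction. Set $y := 1 - [\cO(-1)]$, and let
\[ o(f) := \text{the order of $d y$ in the group $K_0(U)$.} \]
Restricting~\eqref{e.resolution} to $U$, we see that $o(f)$ divides $s$. This
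invariant was introduced by Dhillon, Ramanathan and Visscher~\cite{drv}, who
used it to exclude Ulrich bundles of small rank. Our main result says that for
large $s$ there is no other obstruction.

\begin{theorem} \label{thm.main}
{\rm (a)} The form $f^s$ is determinantal for every sufficiently large
multiple $s$ of $o(f)$.

\smallskip
{\rm (b)} Assume that $k$ is algebraically closed of characteristic $p > 0$,
that $p \nmid d$, and that $f$ is irreducible. Then every sufficiently large
multiple of $o(f)$ is the rank of an Ulrich sheaf on $X$.
\end{theorem}

Note that part (a) places no restriction on $k$ or on $f$. The integer $o(f)$
can often be computed. For $j \geqslant 0$, write
\[ M(d, j) := \prod_{\ell \mid d, \; \ell \text{ prime}}
\ell^{\lfloor j/(\ell - 1) \rfloor} . \]

\begin{theorem} \label{thm.generic}
Let $f$ be the generic form of degree $d$, whose coefficients $a = (a_I)$ are
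independent variables. For every sufficiently large multiple $s$ of
$M(d, r-1)$, the form $f^s$ is the determinant of a linear matrix with
coefficients in $\bbZ[a]$. If $M(d, r-1) \nmid s$, then $f^s$ is not
determinantal over $k(a)$, for any field $k$.
\end{theorem}

One can prescribe not only the size of the matrix but also the class of its
cokernel. Let $G_0(X)$ be the Grothendieck group of coherent sheaves on $X$.
By d\'evissage, every coherent sheaf on $\bbP^r$ that vanishes on $U$ has a
class in $G_0(X)$. For $E$ as in~\eqref{e.resolution} we have
$i_*[E] \in \bbZ y \subset K_0(\bbP^r)$.

\begin{theorem} \label{thm.classes}
{\rm (a)} Let $E_0$ be the cokernel of any linear matrix whose determinant is
a positive power of $f$. Let $\xi \in G_0(X)$ satisfy $i_* \xi \in \bbZ y$.
Then for every sufficiently large $h$, the class $\xi + h [E_0]$ is
represented by the cokernel of a linear matrix that is invertible on $U$.

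\smallskip
{\rm (b)} Assume that $k$ is algebraically closed of positive characteristic
and that $f$ is irreducible. Then $G_0(X) \otimes \bbQ$ is spanned by the
sheaves $\cO_X(j)$ and the Ulrich sheaves on $X$.
\end{theorem}

We comment on these statements and on earlier work.

\smallskip
(1) Over an algebraically closed field, the construction of~\cite{bh}
(see also~\cite{hub, bes}) produces the multiples of $d^{L-1}$, where $f$ is
written as a sum of $L$ products of linear forms. Complete answers to
Question~\ref{q2} were known in special cases, such as smooth plane curves,
quadrics, and cubic surfaces~\cite{beauville, ch}. A general surface in
$\bbP^3$ has an Ulrich bundle of rank $2$ exactly when
$d \leqslant 15$~\cite{beauville}. The recent papers~\cite{drv, lrt} give
lower bounds. For a general surface of large prime degree $d$, we know of no
earlier determinantal power $f^s$ with $s$ prime to $d$.

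\smallskip
(2) Let $k$ be algebraically closed. In Section~\ref{sect.compute} we show
that $o(f)$ divides $M(d, r-2)$. Hence $o(f) = 1$ if $d$ has no prime factor
smaller than $r$. For example, \emph{every sufficiently high power of a form of
odd degree in four variables is determinantal}. In positive characteristic
prime to $d$, a smooth surface of odd degree $d$ in $\bbP^3$ has Ulrich
bundles of every sufficiently large rank. For a smooth Fermat hypersurface of
dimension $2j$ we have $o(f) = M(d, j-1)$.

\smallskip
(3) The words ``sufficiently large'' cannot be removed: a general quintic form
in four variables has $o(f) = 1$ but is not determinantal. We give no estimate
for the threshold. By specializing Theorem~\ref{thm.generic}, one sees that
for multiples of $M(d, r-1)$ a single threshold serves all forms of degree
$d$, over all commutative rings.

\smallskip
(4) Suppose $X$ is smooth. Applying the Chern character to
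Theorem~\ref{thm.classes}(b), we see that in positive characteristic the
rational Chow ring of $X$ is generated by the hyperplane class and the Chern
classes of Ulrich bundles.

\smallskip
(5) The cokernels in Theorem~\ref{thm.classes}(a) need not be annihilated by
$f$. On a smooth quadric surface, every Ulrich bundle is a direct sum of copies
of two line bundles $\cS_+$ and $\cS_-$. Thus $h[\cS_+] - [\cS_-]$ is never the
class of an Ulrich bundle. For large $h$ it is nevertheless the class of the
cokernel of a linear matrix.

\smallskip
(6) We have not proved Theorem~\ref{thm.main}(b) or
Theorem~\ref{thm.classes}(b) in characteristic $0$, and we do not know whether
they hold there. In that case we can only show that every sufficiently large
multiple of $d^{r-2}$ is an Ulrich rank; see Section~\ref{sect.zero}.
If $p$ divides $d$, our argument determines the greatest common divisor of the
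Ulrich ranks up to a power of $p$.

\section{The strategy of the proof}
\label{sect.strategy}

In this section and the next two, the ring of coefficients $R$ is either the
field $k$ or the ring $\bbZ[a]$ of Theorem~\ref{thm.generic}. We set
\[ S := R[x_0, \dots, x_r] \quad \text{and} \quad T := S[1/f] , \]
and denote the homogeneous components of $T$ by $T_j$, $j \in \bbZ$. Thus
$U = \Spec T_0$ and $T_j = H^0(U, \cO(j))$.

The relation $m y = 0$ in $K_0(U)$ says that $\cO_U(-1)^m$ is stably trivial.
After stabilizing, we obtain an invertible matrix whose entries lie in $T_1$.
These entries have the right degree, but they have poles along $X$. The main
step, Proposition~\ref{prop.linearize}, removes the poles at the price of
enlarging the matrix and multiplying its determinant by a power of $f$.

The device we use goes back to Higman's linearization trick~\cite{higman}. It
is familiar from the theory of universal localization~\cite{schofield} and
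from Valiant's proof that every polynomial is the determinant of a matrix of
affine linear forms~\cite{valiant}. In homogeneous form, the usual trick puts
copies of a homogenizing variable on the diagonal, which adds a hyperplane to
the determinantal locus. We put there, instead, copies of one linear matrix
$B$ whose determinant is already a power of $f$. The entries of $B^{-1}$
generate $T$ over $S$, and this turns out to be all that is needed.

The matrix $B$ is recalled in Section~\ref{sect.first}. We prove
Theorem~\ref{thm.main}(a) in Section~\ref{sect.linearize} and
Theorem~\ref{thm.classes}(a) in Section~\ref{sect.classes}. The resulting
cokernels live on an infinitesimal neighborhood of $X$. In
Section~\ref{sect.frobenius} we use the Frobenius morphism to turn them into
Ulrich sheaves on $X$, multiplying the rank only by a power of $p$.
Theorem~\ref{thm.generic} is proved in Section~\ref{sect.compute}.

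\section{A first determinantal power}
\label{sect.first}

The following lemma is due to Backelin and Herzog. We include a proof, because
we need to know the size of the matrix and that it exists over $\bbZ[a]$.

\begin{lemma}[\cite{bh}] \label{lem.bh}
Write $f$ as a sum of $L \geqslant 1$ products of $d$ linear forms.

\smallskip
{\rm (a)} There is a linear matrix $B$ of size $d s_0$, for some
$s_0 \geqslant 1$, such that $B^d = f I$ and $\det B = c f^{s_0}$, where $c$
is a unit of $R$.

\smallskip
{\rm (b)} If $R$ contains a root of the $d$th cyclotomic polynomial, then one
can take $s_0 = d^{L-1}$.
\end{lemma}

\begin{proof}
Write $f = \sum_{j=1}^L \prod_{\alpha \in \bbZ/d\bbZ} \lambda_{j, \alpha}$.
Suppose first that $\zeta \in R$ is a root of the $d$th cyclotomic polynomial.
Define $d \times d$ matrices $C_j$ and $D$ by
\[ C_j e_\alpha = \lambda_{j, \alpha} \, e_{\alpha + 1}
\quad \text{and} \quad D e_\alpha = \zeta^\alpha e_\alpha , \]
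and set $B_j := D^{\otimes (j-1)} \otimes C_j \otimes I^{\otimes (L - j)}$.
Then $B_j^d = (\prod_\alpha \lambda_{j, \alpha}) I$, and
$B_j B_{j'} = \zeta B_{j'} B_j$ for $j' < j$. The Gaussian binomial
coefficients $\binom{d}{\alpha}_\zeta$ vanish for $0 < \alpha < d$. Hence the
$q$-binomial theorem, applied $L - 1$ times, shows that
$B := B_1 + \dots + B_L$ satisfies $B^d = f I$. This matrix has size $d^L$.

In general, carry out the same construction over the quotient of $R[z]$ by the
cyclotomic polynomial. This ring is a free $R$-module of finite rank, and we
view the resulting matrix as a larger matrix over $S$.

In either case $B$ has size $d s_0$ for some $s_0$, and
$(\det B)^d = f^{d s_0}$. Since $S$ is a unique factorization domain,
$\det B / f^{s_0}$ is a unit of $R$.
\end{proof}

Dividing one row of $B$ by $c$ does not change the cokernel, which is
annihilated by $f$. In Sections~\ref{sect.linearize} and~\ref{sect.classes},
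$B$ will be \emph{any} linear matrix such that $\det B = f^{s_0}$ with
$s_0 \geqslant 1$, and $n_0 := d s_0$ will be its size.

\section{Removing the poles}
\label{sect.linearize}

Call a square matrix \emph{$B$-triangular of length $h$} if it is linear and
block upper triangular, with $h$ diagonal blocks, all equal to $B$. Such a
matrix has determinant $f^{h s_0}$, so it is invertible over $T$.

\begin{lemma} \label{lem.realize}
Every matrix $\Phi$ with entries in $T_1$ can be written as
$\Phi = P W^{-1} Q$, where $P$ and $Q$ are linear and $W$ is $B$-triangular.
\end{lemma}

\begin{proof}
The matrices of this form are closed under addition, because
\[ P_1 W_1^{-1} Q_1 + P_2 W_2^{-1} Q_2 =
\begin{pmatrix} P_1 & P_2 \end{pmatrix}
\begin{pmatrix} W_1 & 0 \\ 0 & W_2 \end{pmatrix}^{-1}
\begin{pmatrix} Q_1 \\ Q_2 \end{pmatrix} . \]
An element of $T_1$ can be written as $g f^{-e s_0}$, where $e \geqslant 1$
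and $g$ is a form of degree $e n_0 + 1$. Now $g$ is a sum of products of
$e n_0 + 1$ linear forms, while $f^{-e s_0} = \det(B^{-1})^e$ is a signed sum
of products of $e n_0$ entries of $B^{-1}$. Consequently, every element of
$T_1$ is a sum of products
\begin{equation} \label{e.word}
\lambda_0 \, b_1 \, \lambda_1 \, b_2 \cdots \lambda_{h-1} \, b_h \, \lambda_h ,
\end{equation}
where $h \geqslant 1$, each $\lambda_j$ is a linear form, and each $b_j$ is an
entry of $B^{-1}$. We may therefore assume that $\Phi$ has a single non-zero
entry, equal to~\eqref{e.word}.

Write $b_j = u_j^t B^{-1} v_j$, where $u_j$ and $v_j$ are standard basis
vectors. Let $W$ be the block bidiagonal matrix with $h$ diagonal blocks $B$,
whose block in position $(j, j+1)$ is $-\lambda_j v_j u_{j+1}^t$. The upper
right block of $W^{-1}$ is
\[ Z := B^{-1} (\lambda_1 v_1 u_2^t) B^{-1} \cdots
(\lambda_{h-1} v_{h-1} u_h^t) B^{-1} . \]
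Thus~\eqref{e.word} equals $(\lambda_0 u_1^t) Z (\lambda_h v_h)$. Take for $P$
the matrix whose only non-zero row is $(\lambda_0 u_1^t, 0, \dots, 0)$, and
for $Q$ the matrix whose only non-zero column is
$(0, \dots, 0, \lambda_h v_h^t)^t$, placing these in the row and the column of
the given entry.
\end{proof}

\begin{proposition} \label{prop.linearize}
Let $\Phi$ be a square matrix with entries in $T_1$. Then there are a linear
matrix $A$, a $B$-triangular matrix $W$, and matrices $Y, Y'$ with entries in
$T_0$, such that
\begin{equation} \label{e.factor}
A = \begin{pmatrix} I & Y \\ 0 & I \end{pmatrix}
\begin{pmatrix} \Phi & 0 \\ 0 & W \end{pmatrix}
\begin{pmatrix} I & 0 \\ Y' & I \end{pmatrix} .
\end{equation}
In particular, $\det A = f^{h s_0} \det \Phi$, where $h$ is the length of $W$.
\end{proposition}

\begin{proof}
Write $\Phi = P W^{-1} Q$ as in Lemma~\ref{lem.realize}, and set
\[ A := \begin{pmatrix} 0 & P \\ -Q & W \end{pmatrix} , \qquad
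Y := P W^{-1} , \qquad Y' := - W^{-1} Q . \qedhere \]
\end{proof}

The next proposition, with $R = k$ and $o = o(f)$, is
Theorem~\ref{thm.main}(a).

\begin{proposition} \label{prop.main}
Let $o$ be a positive integer such that $o d y = 0$ in $K_0(U)$. Then $f^s$ is
determinantal over $R$ for every sufficiently large multiple $s$ of $o$.
\end{proposition}

\begin{proof}
Let $s$ be a positive multiple of $o$, and set $m := ds$. Since $U$ is affine
and $m y = 0$, there is an isomorphism
\[ \cO_U(-1)^m \oplus \cO_U^{c} \simeq \cO_U^{m + c} \]
for some $c \geqslant 0$. Increasing $c$, we may assume that $c = e n_0$ is a
multiple of $n_0$. The matrix $B$ identifies $\cO_U(-1)^{n_0}$ with
$\cO_U^{n_0}$. We thus obtain an isomorphism
\[ \Phi \colon \cO_U(-1)^{m + c} \longrightarrow \cO_U^{m + c} , \]
that is, a matrix with entries in $T_1$ that is invertible over $T$. Its
determinant is a unit of $T$ of degree $m + c = d(s + e s_0)$. Hence
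$\det \Phi / f^{s + e s_0}$ is a unit of $T_0$. Dividing the first row of
$\Phi$ by this unit, we may assume that $\det \Phi = f^{s + e s_0}$.

By Proposition~\ref{prop.linearize}, the form $f^{s + (e + h) s_0}$ is
determinantal for some $h$. Taking direct sums with copies of $B$, we conclude
that $f^{s + j s_0}$ is determinantal for all sufficiently large $j$. Apply
this to $s = o, 2o, \dots, s_0 o$. Every multiple of $o$ is congruent modulo
$s_0$ to one of these integers, and the proposition follows.
\end{proof}

\section{Prescribing the class of the cokernel}
\label{sect.classes}

From now on $R = k$. In this section we prove Theorem~\ref{thm.classes}(a),
taking for $B$ the matrix with cokernel $E_0$.

Let $\cG$ be the Grothendieck group of the finitely generated graded
$S$-modules that are annihilated by a power of $f$. Passing to associated
sheaves gives a surjection $\cG \to G_0(X)$. For a finitely generated graded
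$S$-module $N$, set
\[ \nu(N) := (1-t)^{r+1} \sum_j \dim_k(N_j) \, t^j \; \in \;
\bbZ[t, t^{-1}] . \]
Thus $\nu(S(-j)) = t^j$. Identifying $t$ with $[\cO(-1)]$, we have
$K_0(\bbP^r) = \bbZ[t, t^{-1}]/((1-t)^{r+1})$, and
$\nu \colon \cG \to \bbZ[t, t^{-1}]$ lifts the map $i_*$.

By a \emph{lattice} in a finitely generated graded $T$-module $V$ we mean a
finitely generated graded $S$-submodule $N$ such that $N[1/f] = V$. Given two
lattices $N$ and $N'$ in $V$, choose a lattice $N'' \subset N \cap N'$ and set
\[ \chi(N, N') := [N/N''] - [N'/N''] \in \cG . \]
This does not depend on $N''$, and
$\chi(N_1, N_3) = \chi(N_1, N_2) + \chi(N_2, N_3)$ for any three lattices.
If $G'$ and $G$ are graded free $S$-modules of finite rank and
$\Phi \colon G'[1/f] \to G[1/f]$ is an isomorphism of graded $T$-modules, set
\[ \partial \Phi := \chi(G, \Phi(G')) . \]

\begin{lemma} \label{lem.boundary}
{\rm (a)} $\partial$ is additive under composition and under direct sums, and
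$\nu(\partial \Phi) = \nu(G) - \nu(G')$. If $\Phi(G') \subset G$, then
$\partial \Phi = [G/\Phi(G')]$.

\smallskip
{\rm (b)} If $G = G' = G_1 \oplus G_2$ and
$\Phi = \left( \begin{smallmatrix} I & Y \\ 0 & I \end{smallmatrix} \right)$,
then $\partial \Phi = 0$.

\smallskip
{\rm (c)} Every element of $\cG$ is of the form $\partial \Phi$.
\end{lemma}

\begin{proof}
Part (a) follows directly from the definitions.

(b) Choose $e$ such that $Y(f^e G_2) \subset G_1$. Then $\Phi$ maps the
lattice $N := G_1 \oplus f^e G_2$ onto itself, so
$\partial \Phi = [G/N] - [\Phi(G)/\Phi(N)] = 0$.

(c) By part (a), the elements $\partial \Phi$ form a subgroup of $\cG$. This
subgroup contains the class of every module of projective dimension at most
$1$. If $N$ has larger projective dimension and is annihilated by $f^e$,
choose an exact sequence
\[ 0 \longrightarrow N' \longrightarrow G/f^e G \longrightarrow N
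\longrightarrow 0 \]
with $G$ graded free. The middle term has projective dimension $1$, so the
projective dimension of $N'$ is smaller than that of $N$. We conclude by
induction, using the Hilbert syzygy theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.classes}(a)]
Let $\epsilon := \partial B \in \cG$; its image in $G_0(X)$ is $[E_0]$. Write
$i_* \xi = m y$. After adding a multiple of $[E_0]$ to $\xi$, we may assume
that $m \geqslant 0$. Lift $\xi$ to an element $\tilde{\xi} \in \cG$. The
module $k(-j)$ has zero image in $G_0(X)$, and
$\nu(k(-j)) = t^j (1-t)^{r+1}$. Modifying $\tilde{\xi}$ by such modules, we
may assume that $\nu(\tilde{\xi}) = m(1 - t)$.

By Lemma~\ref{lem.boundary}(c), $\tilde{\xi} = \partial \Phi$ for some
$\Phi \colon G'[1/f] \to G[1/f]$. Since $\nu(G) - \nu(G') = m(1-t)$, we can
write
\[ G = S^m \oplus H \quad \text{and} \quad G' = S(-1)^m \oplus H \]
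with the same graded free module $H$. Replace $\Phi$ by its direct sum with
the identity map of $H^{n_0 - 1}[1/f]$. This does not change $\partial \Phi$,
and $H$ is now a direct sum of modules of the form $S(-j)^{n_0}$, say $e$ of
them. For each $j \in \bbZ$, the matrix $B^j$ is an isomorphism
$T(-j)^{n_0} \to T^{n_0}$. Taking the direct sum of these, we obtain an
isomorphism $\Gamma \colon H[1/f] \to T^{e n_0}$. Consider
\[ \Phi' := (I \oplus \Gamma) \circ \Phi \circ (I \oplus \Gamma^{-1}) \circ
(I \oplus B^{\oplus e}) \colon T(-1)^{m + e n_0} \longrightarrow
T^{m + e n_0} . \]
This is a matrix with entries in $T_1$, and
$\partial \Phi' = \tilde{\xi} + e \epsilon$ by Lemma~\ref{lem.boundary}(a).

Now apply Proposition~\ref{prop.linearize} to $\Phi'$. The resulting linear
matrix $A$ is invertible over $T$. If $W$ has length $h$, then its cokernel
has a filtration with $h$ quotients isomorphic to $\Coker B$, so
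$\partial W = h \epsilon$. By~\eqref{e.factor} and Lemma~\ref{lem.boundary},
\[ [\Coker A] = \partial A = \partial \Phi' + \partial W =
\tilde{\xi} + (e + h) \epsilon . \]
Larger multiples of $\epsilon$ are obtained by taking direct sums with copies
of $B$.
\end{proof}

\section{Ulrich sheaves in positive characteristic}
\label{sect.frobenius}

In this section $k$ is algebraically closed of characteristic $p > 0$, and $f$
is irreducible. For a power $q = p^e$, we write $\Fr_q$ for the $e$th iterate
of the absolute Frobenius morphism. Frobenius direct images are a standard
source of Cohen--Macaulay modules, and Pine~\cite{pine} has recently used them
to construct Ulrich bundles on surfaces. Here we use them to pass from a
thickening of $X$ to $X$, while keeping control of the rank.

\begin{lemma} \label{lem.steinberg}
There is a vector bundle $\cV_q$ on $\bbP^{r-1}$ such that
$(\Fr_q)_* \cV_q$ is trivial of rank $q^{r(r-1)/2}$.
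\end{lemma}

\begin{proof}
Let $\mathrm{Fl}$ be the variety of complete flags in $k^r$; it has dimension
$r(r-1)/2$. Let $\cL$ be the ample line bundle on $\mathrm{Fl}$ attached to
the sum of the fundamental weights of $\mathrm{SL}_r$. By a theorem of
Andersen~\cite{andersen} and Haboush~\cite{haboush}, the bundle
$(\Fr_p)_* \cL^{p-1}$ is trivial. By the projection formula and induction on
$e$, so is $(\Fr_q)_* \cL^{q-1}$. Its rank is $q^{r(r-1)/2}$.

Let $\rho \colon \mathrm{Fl} \to \bbP^{r-1}$ be the projection, and set
$\cV_q := \rho_* \cL^{q-1}$. This sheaf is $\mathrm{SL}_r$-equivariant, hence
locally free. Since $\rho$ commutes with $\Fr_q$ and $\rho_* \cO = \cO$, the
lemma follows.
\end{proof}

Choose coordinates so that $(1 : 0 : \dots : 0) \in U$, and let $\pi$ be the
projection from this point to $\bbP^{r-1}$. It is defined in a neighborhood of
$X$ and is finite on every thickening of $X$. By~\cite[Proposition 2.1]{es}, a
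non-zero coherent $\cO_X$-module $E$ is Ulrich if and only if $\pi_* E$ is a
trivial vector bundle. For a coherent sheaf $E$ on $\bbP^r$ that vanishes on
$U$, set
\[ \Theta_q(E) := (\Fr_q)_* (E \otimes \pi^* \cV_q) . \]
This is an exact functor, so it induces an endomorphism of $G_0(X)$.

\begin{proposition} \label{prop.frobenius}
Let $E$ be the cokernel of a linear matrix $A$ whose determinant is a non-zero
scalar multiple of $f^s$, where $1 \leqslant s \leqslant q$. Then
$\Theta_q(E)$ is an Ulrich sheaf on $X$ of rank $s \, q^{r(r-1)/2}$.
\end{proposition}

\begin{proof}
The sheaf $E$ is annihilated by $f^q$. A local function acts on
$\Theta_q(E)$ through its $q$th power, so $\Theta_q(E)$ is annihilated by $f$.

The coefficient of $x_0$ in $A$ is an invertible matrix. Hence the graded
cokernel of $A$ is a free $k[x_1, \dots, x_r]$-module on $ds$ generators of
degree $0$, and $\pi_* E \simeq \cO^{ds}$. Therefore
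\[ \pi_* \Theta_q(E) \simeq (\Fr_q)_* (\pi_* E \otimes \cV_q) \simeq
\big( (\Fr_q)_* \cV_q \big)^{\oplus ds} \]
is trivial of rank $d s \, q^{r(r-1)/2}$. Since $\pi$ has degree $d$ on $X$,
the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(b)]
The ranks of the Ulrich sheaves on $X$ form an additive semigroup. It contains
every sufficiently large multiple of its greatest common divisor $g$, and $g$
is a multiple of $o(f)$. It remains to show that $g$ divides $o(f)$.

Let $s$ be a large multiple of $o(f)$. By Theorem~\ref{thm.main}(a) and
Proposition~\ref{prop.frobenius}, $g$ divides the product of $s$ and a power
of $p$. Applying this to two consecutive multiples, we see that $g/o(f)$ is a
power of $p$. On the other hand, $g$ divides a power of $d$, by
Lemma~\ref{lem.bh}(b). Since $p \nmid d$, we conclude that $g = o(f)$.
\end{proof}

For the next proof, and for the following section, write
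\[ \sigma(y) := \frac{1 - (1-y)^d}{y} = d - \binom{d}{2} y + \dots \; \in \;
\bbZ[y] , \]
so that $[\cO_X] = y \sigma(y)$ in $K_0(\bbP^r) = \bbZ[y]/(y^{r+1})$. For a
coherent $\cO_X$-module $E$, the derived pullback of $i_* E$ to $X$ has
homology sheaves $E$ and $E(-d)$. Hence
\begin{equation} \label{e.self}
i^* i_* \xi = y \sigma(y) \, \xi \quad \text{for every } \xi \in G_0(X) .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm.classes}(b)]
Set $N := \Ker(i_*) \otimes \bbQ$. The image of $i_*$ lies in the ideal
generated by $y$, and $\sigma(y)$ is invertible in $\bbQ[y]/(y^{r+1})$. Thus
$G_0(X) \otimes \bbQ$ is spanned by $N$ and the sheaves $\cO_X(j)$. We will
show that every $\gamma \in N$ is a rational combination of Ulrich sheaves.

By~\eqref{e.self}, $y$ annihilates $N$. The class of $\pi^* \cV_q$ is a
polynomial in $y$ with constant term $\rank \cV_q$. Hence
\begin{equation} \label{e.theta}
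\Theta_q = (\rank \cV_q) \, (\Fr_q)_* \quad \text{on } N .
\end{equation}
Filter $G_0(X)$ by the dimension of support. The operator
$\phi := (\Fr_p)_*$ acts on the $j$th graded piece as multiplication by
$p^j$, so $\prod_{j=0}^{r-1} (\phi - p^j) = 0$. Moreover, $\phi$ preserves
$N$, because it commutes with $i_*$. Thus $\gamma$ lies in a
finite-dimensional subspace $N' \subset N$ such that $\phi(N') = N'$.
By~\eqref{e.theta}, $\Theta_q(N') = N'$ for every $q$.

Choose a basis of $N'$ consisting of elements of $\Ker(i_*)$. By
Theorem~\ref{thm.classes}(a), each basis element is a difference of classes of
cokernels of linear matrices that are invertible on $U$. Only finitely many
matrices occur. For large $q$, Proposition~\ref{prop.frobenius} shows that
$\Theta_q$ takes all of their cokernels to Ulrich sheaves. Hence
$N' = \Theta_q(N')$ lies in the span of the Ulrich sheaves.
\end{proof}

\section{Computing $o(f)$}
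\label{sect.compute}

We will use the localization sequence~\cite[II.6.4.2]{weibel}
\begin{equation} \label{e.localization}
G_0(X) \xrightarrow{\; i_* \;} K_0(\bbP^r) \longrightarrow K_0(U)
\longrightarrow 0 .
\end{equation}
We will also use the following numerical fact, proved
in~\cite[Theorem 4.3]{drv}: the least common denominator of the coefficients
of $1, y, \dots, y^j$ in the power series $d/\sigma(y)$ is $M(d, j)$.
Equivalently,
\begin{equation} \label{e.denominator}
s d \in (\sigma(y), \, y^{j+1}) \subset \bbZ[y]
\quad \Longleftrightarrow \quad M(d, j) \mid s .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm.generic}]
Over $R = \bbZ[a]$ we have $y^{r+1} = 0$ in $K_0(U)$, by the Koszul complex on
$x_0, \dots, x_r$. We also have $y \sigma(y) = 0$, because $f$ trivializes
$\cO_U(d)$. By~\eqref{e.denominator}, $M(d, r-1) \, d y = 0$. The first
assertion now follows from Proposition~\ref{prop.main}.

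For the second, note that the universal hypersurface in
$\Spec k[a] \times \bbP^r$ is the total space of a vector bundle over
$\bbP^r$. Its Grothendieck group is therefore generated by the sheaves
$\cO(j)$. The same is then true of its generic fiber $X$ over $k(a)$.
By~\eqref{e.localization},
\[ K_0(U) = \bbZ[y]/(y \sigma(y), \, y^{r+1}) , \]
and~\eqref{e.denominator} gives $o(f) = M(d, r-1)$.
\end{proof}

\begin{proposition} \label{prop.values}
Assume that $k$ is algebraically closed.

\smallskip
{\rm (a)} If $X$ contains a linear space of dimension $j \leqslant r - 2$,
then $o(f)$ divides $M(d, r - j - 2)$. In particular, $o(f)$ always divides
$M(d, r-2)$.

\smallskip
{\rm (b)} If $X$ is smooth of dimension $2j$ and contains a linear space of
dimension $j$, then $o(f) = M(d, j-1)$.

\smallskip
{\rm (c)} Let $X$ be an integral surface in $\bbP^3$, and let $\delta$ be the
greatest common divisor of the degrees of the curves on $X$. Then $o(f) = 2$
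if $d$ is even and $d/\delta$ is odd, and $o(f) = 1$ otherwise.
\end{proposition}

\begin{proof}
(a) The linear space has class $y^{r-j}$, so
$y^{r-j} = y \sigma(y) = 0$ in $K_0(U)$. Now apply~\eqref{e.denominator}.

(b) Here $r = 2j+1$, so $o(f)$ divides $M(d, j-1)$ by part (a). Conversely,
let $s = o(f)$. By~\eqref{e.localization}, $s d y = i_* \xi$ for some
$\xi \in G_0(X) = K_0(X)$. By~\eqref{e.self}, $y \sigma(y) \xi = s d y$ in
$K_0(X)$. Restrict this equation to the linear space, whose Grothendieck ring
is $\bbZ[y]/(y^{j+1})$. We obtain $sd \in (\sigma(y), y^j)$, so $M(d, j-1)$
divides $s$.

(c) The group $G_0(X)$ is generated by $\cO_X$ and the structure sheaves of
curves and points. Hence the image of $i_*$ is generated by
$d y - \binom{d}{2} y^2$, $\delta y^2$ and $y^3$. It contains $s d y$ if and
only if $\delta$ divides $s \binom{d}{2}$. Since $\delta$ divides $d$, the
assertion follows.
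\end{proof}

\section{Ulrich ranks in characteristic zero}
\label{sect.zero}

The functor $\Theta_q$ has no analogue in characteristic $0$. We close with a
weaker substitute for Theorem~\ref{thm.main}(b), valid in every
characteristic.

\begin{proposition} \label{prop.zero}
Assume that $k$ is algebraically closed and $f$ is irreducible. Then every
sufficiently large multiple of $d^{r-2}$ is the rank of an Ulrich sheaf on $X$.
\end{proposition}

\begin{proof}
Choosing a point of $X$, we can write
$f = \lambda_1 g_1 + \dots + \lambda_r g_r$, where the $\lambda_j$ are linear
forms and the $g_j$ have degree $d - 1$. The construction of
Lemma~\ref{lem.bh} gives linear matrices $\Lambda_j$ with
$\Lambda_j^{d-1} = g_j I$, whose sizes are powers of $d - 1$. Letting them act
on different factors of a tensor product, we may assume that they commute and
have a common size $n$, which is prime to $d$.

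Thus $f I = \sum_{j=1}^r \lambda_j \Lambda_j^{d-1}$ is a sum of $r$ products of
$d$ commuting linear matrices. The construction of Lemma~\ref{lem.bh} applies
unchanged with these matrices in place of linear forms. It yields a linear
matrix $B$ acting on $(k^d)^{\otimes r} \otimes k^n$, with $B^d = f I$. Grade
this space by the sum in $\bbZ/d\bbZ$ of the $r$ indices. The $d$ graded
pieces have dimension $d^{r-1} n$, and $B$ permutes them cyclically. Each of
the resulting blocks of $B$ is a square linear matrix whose cokernel is
annihilated by $f$. This cokernel is an Ulrich sheaf of rank $d^{r-2} n$.

By Lemma~\ref{lem.bh}(b), some power of $d$ is also an Ulrich rank. Hence the
greatest common divisor of the Ulrich ranks divides $d^{r-2}$, and the
proposition follows.
\end{proof}

The first open case is that of a very general complex surface of large prime
degree $d$ in $\bbP^3$. Every sufficiently high power of its equation is
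determinantal, but we do not know whether it carries an Ulrich bundle of rank
prime to $d$.

\end{document}
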